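\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\usepackage{times}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{Finite Sums and Pairwise Products: A Counterexample in Two Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Hindman's Theorem, every finite coloring of the positive integers admits an infinite set whose finite sums all have one color. We construct a coloring with just two colors in which the pairwise products of such a set can never all have that color as well.
\end{abstract}

\section{Introduction}
In any finite partition of the positive integers, some cell contains all the finite sums from an infinite set \cite{hindman74}, and one can even ask that the same cell contain all the finite products from a second infinite set \cite{hindman79a}. Erd\H{o}s asked whether, for partitions into two cells, a single infinite set can serve for both operations (see \cite{erdos77}). For finite sets the known results are positive \cite{moreira17,bowen22}, and a proof of the full finite statement has recently been announced \cite{openai26}.

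For infinite sets, Hindman \cite{hindman80} gave two counterexamples. The first has two cells, neither of which contains an infinite set together with its pairwise sums and its products of \emph{all} lengths. The second rules out an infinite set together with its pairwise sums and pairwise products, but has seven cells. Later finite partitions rule out the pairwise sums and products even without the set itself \cite{hindman84,hindman23}. These examples leave open whether Hindman's Theorem for two colors can be extended to include the pairwise products. The distinction between two colors and more is a real one in this subject: three colors suffice to prevent a monochromatic set $B+B$ with $B$ infinite \cite{hindman79b}, but two do not, by the recent solution of Owings's problem \cite{huang26}.

We show that there is no such extension. There is a partition into two cells, neither of which contains the finite sums and the pairwise products of an infinite set. Neither the number of cells nor the length of the products can be reduced. The proof uses sums of unbounded length, and it does not decide the two color problem in which the sums are also only pairwise.

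Two ingredients are borrowed from earlier work. Colorings that depend on the position of the lowest binary digit appear in the counterexamples just cited. Counting gaps of a specified kind in the expansion of an integer, so that a sum acquires an extra gap between its summands, is a device used in \cite{blass87} and \cite{deuber95}. We apply it to a different expansion, which is compatible with multiplication as well as addition.

\section{General Definitions}
We write $\N=\{1,2,\ldots\}$. The letter $\ell$ always denotes a prime, $\Z_\ell$ is the ring of $\ell$-adic integers, $v_\ell$ is the $\ell$-adic valuation, and $v:=v_2$.

\begin{definition}
For $X\subseteq\N$, let $FS(X)$ be the set of sums of non-empty finite subsets of $X$, and let $P_h(X)$ be the set of products of $h$ distinct elements of $X$.
\end{definition}

Our main result is:
\begin{theorem}\label{main}
There is a coloring $c:\N\rightarrow\{1,-1\}$ which is not constant on $FS(X)\cup P_2(X)$ for any infinite $X\subseteq\N$.
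\end{theorem}
In Section \ref{longer} we prove the same for $P_h(X)$, for each $h\geq 2$.

The coloring is built from the following data. Throughout, $q:=83$ and $\F_q$ is the field with $q$ elements.

\begin{definition}\label{expansion}
Let $n\in\N$.
\begin{itemize}
\item $\lambda(n)$ is the least prime not dividing $n$.
\item $s(n):=\prod_{\ell<\lambda(n)}\ell^{v_\ell(n)}$ and $r(n):=n/s(n)$.
\item $T(n)$ is the finite sequence consisting of $v(n)$ followed by $T(n-s(n))$, where $T(0)$ is empty. Its last entry is $\tau(n)$.
\item A \emph{gap} of $n$ is a pair of consecutive entries $u,w$ of $T(n)$, in that order, with $2^u\mid w$. The number of gaps of $n$, modulo $q$, is $G(n)\in\F_q$.
\item $\nu(n):=v(v(n))$ if $n$ is even, and $\nu(n):=0$ if $n$ is odd.
\end{itemize}
\end{definition}
Thus $v(s(n))=v(n)$, and $r(n)$ has no prime factor $\leq\lambda(n)$. Since $s(n)$ divides $n-s(n)$, the sequence $T(n)$ is non-decreasing; in particular $\tau(n)\geq v(n)$.

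\begin{definition}
The elements $0$ and $-1$ of $\F_q$ are \emph{neutral}. Let $\mu(n)$ be the least $m\geq0$ such that $G(2^mn)$ is not neutral, and let $e(n):=G(2^{\mu(n)}n)$. If there is no such $m$, set $\mu(n):=\infty$ and $e(n):=0$.
\end{definition}

We use ultrafilters only to take limits. Given a nonprincipal ultrafilter $p$ on $\N$, a statement holds for \emph{almost all} $x$ if it holds on a member of $p$. It holds for almost all $(x_1,\ldots,x_k)$ if, for almost all $x_1$, it holds for almost all $(x_2,\ldots,x_k)$. Finitely many such statements hold simultaneously for almost all tuples, and if $X\in p$ then almost all tuples are increasing tuples from $X$. We call $p$ \emph{divisible} if $D\N\in p$ for every $D\in\N$.

\begin{definition}\label{defects}
Let $p$ be divisible and let $m\in\Z$.
\begin{itemize}
\item $\kappa\in\Z_2$ is the $2$-adic limit of $v(x)$ along $p$.
\item $\delta_m:=1$ if $\kappa=-m$, and $\delta_m:=0$ otherwise.
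\item $G_m\in\F_q$ is the value of $G(2^mx)$ for almost all $x$.
\item The $m$-th \emph{defect} of $p$ is $d_m:=G_m+\delta_m\in\F_q$.
\end{itemize}
\end{definition}

\section{Finite Sums and Pairwise Products}
Suppose first that $p$ is divisible. Since $v(xy)=v(x)+v(y)$, the sign $(-1)^{\nu}$ distinguishes $xy$ from $y$ for almost all $(x,y)$, unless $\kappa=0$. When $\kappa=0$, the sum $x+y$ has a gap where the expansions of $x$ and $y$ meet. If $p$ were an additive idempotent, this would force $G(y)=-1$, while $G(xy)=0$, so the gap count would supply the missing change of sign.

That argument needs only two properties of $p$: that it is divisible, and that $d_m=0$ for every $m\geq 0$. Most of the work lies in forcing these properties on every nonprincipal $p$ which contains a set $X$ with $FS(X)$ monochromatic. We do so by multiplying the coloring by two further signs, both of which agree at $y$ and $xy$ once the properties hold. The first, a function of $e(n)$, detects a non-zero defect. The second detects a failure of divisibility. In that case the sums from $X$ can be given prescribed $\ell$-adic digits for some prime $\ell$, and we use these digits to mark two sums as partners which must receive opposite colors. We also have to make sure that the second sign cannot cancel the first.

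We begin with three lemmata which do not involve $p$.

\begin{lemma}\label{arith}
\begin{enumerate}
\item If every prime factor of $x$ is less than $\lambda(y)$, then $\lambda(xy)=\lambda(y)$, $r(xy)=r(y)$, and $T(xy)$ is obtained by adding $v(x)$ to every entry of $T(y)$.
\item For every $b\in\N$ there is a $D\in\N$ such that, for all $y\in D\N$, we have $\lambda(b+y)=\lambda(b)$, $s(b+y)=s(b)$, and $T(b+y)$ is $T(b)$ followed by $T(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first part, $\lambda(y)$ does not divide $x$, so $\lambda(xy)=\lambda(y)$ and $s(xy)=xs(y)$. Hence $r(xy)=r(y)$ and $xy-s(xy)=x(y-s(y))$. The number $y-s(y)$ is a multiple of $s(y)$, so either it is $0$ or $\lambda(y-s(y))\geq\lambda(y)$. The statement about $T$ follows by induction on $y$.

In the second part, if $y$ is a multiple of $s(b)\prod_{\ell\leq\lambda(b)}\ell$, then $v_\ell(b+y)=v_\ell(b)$ for all $\ell\leq\lambda(b)$. So $\lambda(b+y)=\lambda(b)$, $s(b+y)=s(b)$, and $T(b+y)$ is $v(b)$ followed by $T(b-s(b)+y)$. The statement about $T$ follows by induction on $b$.
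\end{proof}

Fix a list $(\ell_i,s_i,t_i)_{i\in\N}$ of all triples with $\ell_i$ prime, $s_i,t_i\in\N$, and $\ell_i\mid t_i$, in which each triple occurs infinitely often.

\begin{lemma}\label{balls}
There are $a_i,k_i\in\N$ with $\ell_i\nmid a_i$ and $a_i+t_i<\ell_i^{k_i}$ such that the sets
\[B_{i,j}:=\{u\in\N\mid u\equiv a_i+jt_i \pmod{\ell_i^{k_i}}\}\qquad(i\in\N,\ j\in\{0,1\})\]
have the following properties for every prime $\ell$.
\begin{enumerate}
\item The sets $B_{i,j}$ with $\ell_i=\ell$ are pairwise disjoint.
\item For every $u\in\N$ there is a $k$ such that each positive integer congruent to $u$ modulo $\ell^k$ belongs to exactly the same sets $B_{i,j}$ with $\ell_i=\ell$ as $u$ does.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\ell$, and work in $\Z_\ell$ with its Haar probability measure, regarding residue classes as clopen balls. For $u\in\N$ let $R_u:=u+\ell^{u+4}\Z_\ell$. We treat the indices $i$ with $\ell_i=\ell$ in increasing order, always taking $k_i\geq i+4$.

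At stage $i$, let $W$ be the union of $R_1,\ldots,R_i$ and the balls already chosen. This is a clopen set of measure at most $1/16+1/8$. So $W\cup(W-t_i)$ has measure at most $3/8$, while the units have measure at least $1/2$. We can therefore choose a positive integer $a_i$, prime to $\ell$, with $a_i,a_i+t_i\notin W$. Take $k_i$ so large that $a_i+t_i<\ell^{k_i}$ and both new balls miss $W$. The first property is then immediate. The second holds because $R_u$ can meet only the finitely many chosen balls with $i<u$.
\end{proof}

\begin{lemma}\label{signs}
There are $g:\F_q\rightarrow\{1,-1\}$ and $H:\F_q^2\rightarrow\{1,-1\}$ with the following property. Whenever $\alpha,\alpha_0,\alpha_1:\F_q\rightarrow\F_q$ are affine maps, $\alpha$ is not constant, and $j\in\{0,1\}$, the function
\[k\mapsto g(\alpha(k))\,g(\alpha_j(k))\,H(\alpha_0(k),\alpha_1(k))\]
takes each of the values $1,-1$ at least seven times on $\F_q$.
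\end{lemma}
\begin{proof}
Choose all values of $g$ and $H$ independently and uniformly, and fix $\alpha,\alpha_0,\alpha_1,j$. We claim that the $q$ values of the displayed function are independent and uniform. If $k\mapsto(\alpha_0(k),\alpha_1(k))$ is not constant, then it is injective, and the claim follows by conditioning on $g$. Otherwise the function is $g\circ\alpha$ multiplied by a single sign independent of $g$, and $\alpha$ is a bijection.

So the probability that some value is taken at most six times is at most $2q^62^{-q}$. There are fewer than $2q^6$ choices of $\alpha,\alpha_0,\alpha_1,j$, and $4q^{12}2^{-q}<1$ because $83^{12}<2^{78}$.
\end{proof}

Fix such $g$ and $H$. Taking $\alpha_0,\alpha_1$ constant shows that $g$ itself takes each value at least seven times. We can now define the coloring.

\begin{definition}\label{coloring}
Let $n\in\N$.
\begin{itemize}
\item The \emph{label} of $n$ is the pair $(i,j)$ with $i$ largest such that $\ell_i\leq\lambda(n)$ and $r(n)\in B_{i,j}$, if there is such a pair.
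\item If $n$ has label $(i,j)$, set
\[z_0(n):=s_i(r(n)-jt_i),\qquad z_1(n):=z_0(n)+s_it_i.\]
\item $n$ is \emph{active} if it has a label $(i,j)$ and $v(s_i)\leq v(n)+\mu(n)$.
\item The preliminary color of $n$ is
\[c_0(n):=\begin{cases}-(-1)^{\nu(n)}g(e(n))&\text{if }G(n)=-1,\\ (-1)^{\nu(n)}g(e(n))&\text{otherwise.}\end{cases}\]
\item If $n$ is not active, $c(n):=c_0(n)$. If $n$ is active with label $(i,j)$,
\[c(n):=(-1)^j\,c_0(n)\,c_0(z_j(n))\,H\big(e(z_0(n)),e(z_1(n))\big).\]
\end{itemize}
\end{definition}
By Lemma \ref{balls}, each prime $\leq\lambda(n)$ contributes at most one candidate for the label, so the label is well defined. Since $r(n)\geq a_i+jt_i$, the integers $z_0(n),z_1(n)$ are positive. The label, $z_0(n)$, and $z_1(n)$ depend only on $\lambda(n)$ and $r(n)$.

The next theorem uses the labels to force divisibility.

\begin{theorem}\label{part1}
If $p$ is a nonprincipal ultrafilter which is not divisible and $X\in p$, then $c$ is not constant on $FS(X)$.
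\end{theorem}
\begin{proof}
Let $\ell$ be the least prime such that the limit $\gamma\in\Z_\ell$ of $x$ along $p$ is non-zero, and let $f:=v_\ell(\gamma)$. We will use the following observation twice.
\begin{quote}
$(*)$ If $M\in\N$ is prime to $\ell$, $k\in\N$, and $b\in\ell^f\Z$, then there is a non-empty sum $w$ of distinct elements of $X$, all above any given bound, with $M\mid w$ and $w\equiv b\pmod{\ell^k}$.
\end{quote}
Indeed, choose $K\in\N$ with $M\mid K$ and $K\gamma\equiv b\pmod{\ell^k}$. Then add $K$ large elements of $X$ which are congruent to $\gamma$ modulo $\ell^k$ and to each other modulo $M$.

Choose $x\in X$ with $v_\ell(x)=f$ which is divisible by every prime less than $\ell$, and let $s:=s(x)$. Then $\ell\leq\lambda(x)$ and $v_\ell(s)=f$. Choose $D\in\N$ so that, for each prime $\ell'\leq\lambda(x)$, the exponent $v_{\ell'}(D)$ is positive and satisfies Lemma \ref{balls}(2) for $\ell'$ and $r(x)$.

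By $(*)$ there is a sum $w_1$ of elements of $X$ greater than $x$ with $sD\mid w_1$. Let $t:=w_1/s$, so that $\ell\mid t$. Choose $i$ with $(\ell_i,s_i,t_i)=(\ell,s,t)$; if $x$ has a label, take $i$ greater than its first coordinate. By $(*)$ again there is a sum $w_2$ of still larger elements of $X$ which is divisible by the part of $sD$ prime to $\ell$ and satisfies
\[w_2\equiv s(a_i-r(x))\pmod{\ell^{f+k_i}}.\]
Then $s\mid w_2$. Setting $u:=r(x)+w_2/s$, we have $u\in B_{i,0}$ and $u+t\in B_{i,1}$. For each prime $\ell'\leq\lambda(x)$ other than $\ell$, both $u$ and $u+t$ are congruent to $r(x)$ modulo $(\ell')^{v_{\ell'}(D)}$. In particular, neither has a prime factor $\leq\lambda(x)$.

Consider the elements
\[n_0:=x+w_2=su,\qquad n_1:=x+w_1+w_2=s(u+t)\]
of $FS(X)$. We have $\lambda(n_j)=\lambda(x)$ and $r(n_j)=u+jt$. The primes other than $\ell$ contribute the same candidates for the label of $n_j$ as for the label of $x$, so by the choice of $i$, the label of $n_j$ is $(i,j)$. Hence $z_0(n_j)=n_0$ and $z_1(n_j)=n_1$. Also $v(s_i)=v(n_j)$, so $n_j$ is active. Therefore
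\[c(n_j)=(-1)^jH(e(n_0),e(n_1)),\]
and $c(n_0)\neq c(n_1)$.
\end{proof}

For divisible $p$, the gap count of a sum is an affine function of the number of summands, with a defect as its slope. For $b\in\N$ and $m\in\Z$, let $\epsilon(b,m):=1$ if $2^{\tau(b)}$ divides $\kappa+m$ in $\Z_2$, and $\epsilon(b,m):=0$ otherwise.

\begin{lemma}\label{affine}
Let $p$ be divisible, let $a$ be a positive rational, and let $m:=v(a)$.
\begin{enumerate}
\item For almost all $x$, $G(ax)=G_m$ and $\epsilon(ax,m)=\delta_m$.
\item For all $b,k\in\N$ and almost all $(x_1,\ldots,x_k)$,
\[G\big(b+a(x_1+\cdots+x_k)\big)=G(b)+\epsilon(b,m)-\delta_m+kd_m.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Write $a=2^mu/u'$ with $u,u'\in\N$ odd. For almost all $x$, the number $y:=2^mx/u'$ is an integer with $\lambda(y)>uu'$. By Lemma \ref{arith}(1), $T(uy)=T(y)=T(u'y)$, so $G(ax)=G(2^mx)=G_m$. Moreover $\tau(ax)\geq v(ax)$ tends to infinity along $p$, so $\epsilon(ax,m)=1$ for almost all $x$ exactly when $\kappa+m=0$. This proves the first part.

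We prove the second by induction on $k$. Let $y:=a(x_1+\cdots+x_k)$. For almost all tuples, $y$ is a multiple of the number $D$ given by Lemma \ref{arith}(2) for $b$, and
\[v(y)=m+v(x_1)\equiv m+\kappa\pmod{2^{\tau(b)}}.\]
Hence $G(b+y)=G(b)+\epsilon(b,m)+G(y)$, and it remains to see that $G(y)=kd_m-\delta_m$ for almost all tuples. For $k=1$ this is the first part. For $k>1$, the first part and the induction hypothesis, with $ax_1$ in place of $b$, give $G(y)=G_m+(k-1)d_m=kd_m-\delta_m$.
\end{proof}

The next theorem forces the defects to vanish.

\begin{theorem}\label{part2}
If $p$ is divisible, $d_m\neq0$ for some $m\geq0$, and $X\in p$, then $c$ is not constant on $FS(X)$.
\end{theorem}
\begin{proof}
Let $m^*\geq0$ be least with $d_{m^*}\neq0$. By Lemma \ref{affine}(1), we may fix $x\in X$ with $G(2^mx)=G_m$ and $\epsilon(2^mx,m)=\delta_m$ for $0\leq m\leq m^*$. For $k=1,\ldots,q$ we will take
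\[n_k:=x+y_k\in FS(X),\]
where $y_k$ is a sum of $k$ distinct elements of $X$ greater than $x$. We impose finitely many conditions on $y_k$ below, each of which holds for almost all $k$-tuples. We identify the range of $k$ with $\F_q$.

By Lemma \ref{arith}(2) we may assume that $\lambda(n_k)=\lambda(x)$ and $s(n_k)=s(x)$. Then $v(n_k)=v(x)$ and $r(n_k)=r(x)+y_k/s(x)$. By Lemma \ref{balls}(2) we may also assume that $n_k$ has the same label as $x$, or no label if $x$ has none. By Lemma \ref{affine}(2) we may assume that
\[G(2^mn_k)=G_m+kd_m\qquad(0\leq m\leq m^*).\]
For $m<m^*$ this is the neutral constant $-\delta_m$. For $m=m^*$ it is a non-constant affine function $\alpha(k)$. Discard the two values of $k$ at which $\alpha(k)$ is neutral. For the remaining $k$ we have $\mu(n_k)=m^*$ and $e(n_k)=\alpha(k)$, and whether $G(n_k)=-1$ does not depend on $k$. Thus
\[c_0(n_k)=\pm g(\alpha(k))\]
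with a sign independent of $k$. Since the label, $v(n_k)$, and $\mu(n_k)$ are now fixed, either all the remaining $n_k$ are active or none is. If none is, we are done, because $g$ takes both values on the non-neutral elements of $\F_q$.

So suppose they are active, with label $(i,j)$, and let $a:=s_i/s(x)$. Being active means that $m^*-v(a)\geq0$. For $\iota\in\{0,1\}$ we have
\[z_\iota(n_k)=z_\iota(x)+ay_k.\]
We may assume that $v(z_\iota(n_k))=v(z_\iota(x))$ and, by Lemma \ref{affine}(2), that
\[G(2^mz_\iota(n_k))=\beta_{\iota,m}+kd_{m+v(a)}\qquad(0\leq m\leq m^*-v(a)),\]
where $\beta_{\iota,m}$ does not depend on $k$. The last of these affine functions has slope $d_{m^*}\neq0$. So there is a first one, say $\alpha_\iota$, which is not a neutral constant. Discard the at most two values of $k$ at which $\alpha_\iota(k)$ is neutral. For the remaining $k$, just as before,
\[e(z_\iota(n_k))=\alpha_\iota(k),\qquad c_0(z_\iota(n_k))=\pm g(\alpha_\iota(k)),\]
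with a sign independent of $k$.

We have discarded at most six values of $k$ in all. For the others,
\[c(n_k)=\pm g(\alpha(k))\,g(\alpha_j(k))\,H(\alpha_0(k),\alpha_1(k)),\]
again with a sign independent of $k$. By Lemma \ref{signs}, both colors occur.
\end{proof}

It remains to consider the products.

\begin{theorem}\label{part3}
If $p$ is divisible and $d_m=0$ for all $m\geq0$, then $c(xy)=-c(y)$ for almost all $(x,y)$.
\end{theorem}
\begin{proof}
There is at most one $m$ with $\delta_m=1$, and $v(x)$ tends to infinity along $p$. So for almost all $x$, the number $t:=v(x)$ is positive and $\delta_t=0$. Fix such an $x$. For almost all $y$ we have $\lambda(y)>x$ and $G(2^my)=-\delta_m$ for $0\leq m\leq t$. In particular $\mu(y)>t$. By Lemma \ref{arith}(1),
\[G(2^mxy)=G(2^{m+t}y)\qquad\text{for every }m\geq0.\]
It follows that
\[G(xy)=0,\qquad e(xy)=e(y),\qquad v(xy)+\mu(xy)=v(y)+\mu(y),\]
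including when $\mu(y)=\infty$. Also $\lambda(xy)=\lambda(y)$ and $r(xy)=r(y)$. So $xy$ is active exactly when $y$ is, and in that case the two numbers have the same label and the same values of $z_0$ and $z_1$. Since $G(y)=-\delta_0$, we obtain
\begin{equation}\label{ratio}
c(xy)c(y)=c_0(xy)c_0(y)=(-1)^{\nu(xy)+\nu(y)+\delta_0}.
\end{equation}

If $\kappa\neq0$, then $\delta_0=0$, and for almost all $(x,y)$ we have $\nu(y)=v(\kappa)$ and $\nu(xy)=v(2\kappa)=v(\kappa)+1$. If $\kappa=0$, then $\delta_0=1$, and for almost all $(x,y)$ we have
\[\nu(xy)=v\big(v(x)+v(y)\big)=\nu(x)\equiv\nu(y)\pmod 2,\]
since the parity of $\nu$ is constant on a member of $p$. In both cases the right side of (\ref{ratio}) is $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $X$ is infinite and $c$ is constant on $FS(X)$. Let $p$ be a nonprincipal ultrafilter containing $X$. By Theorems \ref{part1} and \ref{part2}, $p$ is divisible and $d_m=0$ for all $m\geq0$. By Theorem \ref{part3} there are $x<y$ in $X$ with $c(xy)\neq c(y)$.
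\end{proof}

The coloring $c$ is computable. The label of $n$ can be found by a finite search, since the construction in Lemma \ref{balls} is effective and puts $r(n)$ in no $B_{i,j}$ with $i\geq r(n)$. So can $\mu(n)$: for $m\geq1$, the sequence $T(2^mn)$ is obtained by adding $m-1$ to every entry of $T(2n)$, and so $2^mn$ has no gaps once $2^m\geq\tau(2n)+m$.

\section{Longer Products}\label{longer}
Changing the prime in which $v(n)$ is expanded gives the same result for products of any fixed length.

\begin{theorem}
For every $h\geq2$ there is a coloring $c:\N\rightarrow\{1,-1\}$ which is not constant on $FS(X)\cup P_h(X)$ for any infinite $X\subseteq\N$.
\end{theorem}
\begin{proof}
Fix a prime $\pi$ dividing $h$. In Definition \ref{expansion}, let a gap be a pair of consecutive entries $u,w$ with $\pi^u\mid w$, and for even $n$ let
\[\nu(n):=\left\lfloor\frac{v_\pi(v(n))}{v_\pi(h)}\right\rfloor.\]
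In Definition \ref{defects}, let $\kappa$ be the limit of $v(x)$ in $\Z_\pi$. Let $\epsilon(b,m)=1$ exactly when $\pi^{\tau(b)}$ divides $\kappa+m$. All other definitions keep their wording, and $v$ is still the $2$-adic valuation.

Lemma \ref{affine} has the same proof, with the modulus $\pi^{\tau(b)}$ in place of $2^{\tau(b)}$. The proofs of Theorems \ref{part1} and \ref{part2} use the definition of a gap only through that lemma, and use nothing about $\nu(n)$ except that it is a function of $v(n)$. So if $c$ is constant on $FS(X)$ and $p$ is a nonprincipal ultrafilter containing $X$, then $p$ is divisible and $d_m=0$ for all $m\geq0$.

Let $x:=x_1\cdots x_{h-1}$ and $y:=x_h$. For almost all $(x_1,\ldots,x_{h-1})$, the number $t=v(x)$ is positive and $\delta_t=0$. The derivation of (\ref{ratio}) therefore applies for almost all $(x_1,\ldots,x_h)$.

If $\kappa\neq0$, then $\delta_0=0$, and for almost all tuples $v_\pi(v(y))=v_\pi(\kappa)$ and $v_\pi(v(xy))=v_\pi(h\kappa)$. So $\nu(xy)=\nu(y)+1$. If $\kappa=0$, then $\delta_0=1$, and for almost all tuples $v_\pi(v(xy))=v_\pi(v(x_1))$. So $\nu(xy)=\nu(x_1)\equiv\nu(y)\pmod2$. In both cases there are $x_1<\cdots<x_h$ in $X$ with $c(x_1\cdots x_h)=-c(x_h)$.
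\end{proof}

\end{document}
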